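\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Escape, Recurrence and Mixed Dynamics\\ in the Implicit Maps of the Newton and Euler Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semi-implicit Euler method, applied to the Newton flow of a complex polynomial, gives a map which is multi-valued in both directions of time. We determine the long-time behavior of the chaos game for this map, for every polynomial with at least three distinct roots. It is governed by one explicit number $\kappa$. For $\kappa>0$ typical trajectories collapse onto the poles of the flow. For $\kappa<0$ they fill an attractor with a stationary probability measure. For $\kappa=0$ the motion is recurrent both forward and backward in time, and has an infinite stationary measure, unique among those that do not charge polar sets. The time spent away from the poles during $N$ steps is then of order $\sqrt N$, with a half-normal limit law. Under generalized unitarity, which we treat for generic polynomials and, with two exceptional parameter values, for $z^3+c$, this time is of order $\log N$ and the law is exponential. Even in that regime the map conserves no area.

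keywords: implicit map, holomorphic correspondence, chaos game, null recurrence, mixed dynamics
\end{abstract}

\section*{Introduction}

Newton's iteration for the equation $z^3+c=0$ is an Euler step for the flow $\dot z=-(z^3+c)/(3z^2)$. If the velocity in this step is replaced by a weighted mean of its values at the old and the new point, the new point must be found from a cubic equation. The result is an implicit map, under which a point has three images and three preimages. Elistratov, Savin and Isaeva~\cite{ESI} introduced this map and explored it numerically. They searched for attracting sets by the chaos game, that is, by choosing a root at random at each step. They also found parameters with the generalized unitarity of~\cite{BOP,IOS}, at which features of Hamiltonian dynamics are expected. The structure of the invariant sets was left open.

In complex dynamics implicit maps are known as holomorphic correspondences. When the numbers of images and preimages differ, there is a well developed theory of equilibrium measures (see~\cite{Dinh,HLMM} and references there). For equal numbers, Dinh, Kaufmann and Wu~\cite{DKW} constructed forward and backward limit measures, and Kaufmann, Luo and Zhou~\cite{KLZ} recently proved equidistribution of periodic points. Both works require that the map, or some iterate, is not ``weakly modular'', which gives a spectral gap. The Newton--Euler maps never satisfy this condition, because the poles of the flow form a finite set invariant in both directions of time.

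The closest analogues of our results concern random affine maps. There the sign of the mean logarithmic slope separates escape from a stationary law, whose tail is typically a power~\cite{Kesten}. In the critical case there is a unique infinite stationary measure~\cite{BBE}, and this has been extended to asymptotically linear maps of the real line~\cite{BB}. The uniqueness proofs rest on contraction or on monotonicity. Neither is available for the branches of an implicit map, which have square-root singularities and cannot be defined globally.

In the present paper we find the boundary between escape and attraction in closed form, and prove limit theorems on both sides of it and on the boundary itself. The last case is the principal one, and we know of no earlier result of this kind for branched correspondences. The main tool is a local form of the spectral gap of~\cite{DKW}, which survives when the global gap is lost. Section~1 describes the model and states the results. Section~2 contains the proofs.

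\section{Basic model}

Let $p$ be a polynomial of degree $m$ with $d\ge3$ distinct roots, and let $f=-p/p'$. For complex $h$ and $\alpha$ consider the scheme
\[
z_{n+1}=z_n+h\big((1-\alpha)f(z_n)+\alpha f(z_{n+1})\big).
\]
In terms of the relaxed Newton maps $N_t(z)=z+tf(z)$ it reads
\begin{equation}\label{model}
N_b(z_{n+1})=N_a(z_n),\qquad a=(1-\alpha)h,\quad b=-\alpha h .
\end{equation}
The map of~\cite{ESI} is the case $p=z^3+c$. Time reversal interchanges $a$ and $b$.

The function $f$ has degree $d$, equals $-z/m+O(1)$ at infinity, and has $d-1$ finite poles, counted with multiplicity. We assume throughout that $h\neq0$ and $a,b\notin\{0,m\}$. The second condition says exactly that $N_a$ and $N_b$ have degree $d$. Both then have the same poles as $f$, including $\infty$.

In the chaos game $z_{n+1}$ is chosen uniformly among the $d$ roots of~\eqref{model}, counted with multiplicity. We use the variable $y_n=N_a(z_n)$, in which all the poles merge into the point $y=\infty$. It forms a Markov chain on $\C$ with transition operator
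\[
PF(y)=\frac1d\sum_{N_b(z)=y}F(N_a(z)).
\]
Let $\zeta_0,\dots,\zeta_{d-1}$ be the roots of $N_b(\zeta)=y$. Since $N_a=\frac abN_b+(1-\frac ab)z$, the images of $y$ are $g_j(y)=\frac aby+(1-\frac ab)\zeta_j(y)$. As $y\to\infty$, one root is $\zeta_0=my/(m-b)+O(1)$, and the others tend to the finite poles. So the $g_j$ are $d$ distinct convergent Puiseux series, and
\begin{equation}\label{slopes}
g_j(y)=\lambda_jy+O(1),\qquad \lambda_0=\frac{m-a}{m-b},\qquad \lambda_1=\dots=\lambda_{d-1}=\frac ab .
\end{equation}
Put
\begin{gather*}
\kappa=\frac1d\sum_j\log|\lambda_j|=\frac1d\log\left|\frac{a^{d-1}(m-a)}{b^{d-1}(m-b)}\right|,\\
\sigma^2=\frac1d\sum_j\log^2|\lambda_j|,\qquad \theta(q)=\frac1d\sum_j|\lambda_j|^q .
\end{gather*}
All $|\lambda_j|$ equal $1$ exactly when $b=\bar a$, that is, when $\re h=0$ and $\re\alpha=1/2$. We call these parameters \emph{unitary}. They include the values $\alpha=1/2$, $h=\pm i$ singled out in~\cite{ESI}.

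A set is \emph{invariant} if it contains all images of its points. A \emph{polar} set is a set of zero logarithmic capacity; it has Hausdorff dimension zero. A Radon measure is a positive measure on $\C$ which is finite on the discs $D_R=\{|y|<R\}$. It is \emph{stationary} if $P^*\mu=\mu$. We write $\mu(F)=\int F\,d\mu$.

\begin{theorem}\label{T1}
Let $\kappa>0$. For every $y_0$ outside a polar set, $n^{-1}\log|y_n|\to\kappa$ almost surely. If $\C$ contains no nonempty finite invariant set, this holds for every $y_0$.
\end{theorem}

For $\kappa\le0$ we distinguish three cases.
\begin{itemize}
\item[(A)] $\kappa<0$.
\item[(B)] $\kappa=0$ and $b\ne\bar a$.
\item[(C)] $b=\bar a$, and one of the following holds:
\begin{itemize}
\item[(C1)] the finite poles of $f$ are simple and their residues are not all equal;
\item[(C2)] $p=z^3+c$ and $a\neq3e^{\pm i\pi/3}$.
\end{itemize}
\end{itemize}
Condition (C1) holds for a generic polynomial of each degree $m\ge3$. Indeed, if the critical points $\gamma_j$ are simple, the residues are $-p(\gamma_j)/p''(\gamma_j)$. Since $\sum1/p''(\gamma_j)=0$, they are all equal for at most one value of the constant term of $p$.

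\begin{theorem}\label{T2}
In cases (A), (B) and (C) there is a nonzero stationary Radon measure $\mu$ which charges no polar set, and it is unique up to a factor. With a suitable choice of the factor, for every $y_0$ outside a polar set and every continuous $\varphi$ with compact support,
\begin{equation}\label{limit}
\frac1{A_N}\sum_{n<N}\varphi(y_n)\longrightarrow\xi\,\mu(\varphi)\quad\text{in distribution},
\end{equation}
where
\begin{center}
\begin{tabular}{c|c|l|l}
case & $A_N$ & $\xi$ & mass of $\mu$\\ \hline
(A) & $N$ & $1$ & $\mu(\C)=1$\\
(B) & $\sqrt N$ & modulus of a standard normal & $\mu(D_R)\sim(2/\sigma)\log R$\\
(C) & $\log N$ & exponential with mean $1$ & $\mu(\C)=\infty$
\end{tabular}
\end{center}
In case (A), for $q>0$, the moment $\mu(|y|^q)$ is finite if $\theta(q)<1$ and infinite if $\theta(q)>1$.
\end{theorem}

The same law holds for $z_n$, with the measure $d^{-1}N_b^*\mu$, for test functions supported away from the poles. Here the pull-back $N_t^*\nu$ assigns to $\varphi$ the integral of $\sum_{N_t(z)=y}\varphi(z)$ against $\nu$. Indeed, $\sum_{n<N}\varphi(z_{n+1})$ differs from the sum of its conditional expectations, which is of the form~\eqref{limit}, by a martingale. Its variance is $O(A_N)$ by the moment asymptotics in Section~2.4.

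A Hamiltonian system has more than a stationary measure: the evolution itself preserves area. We call $\nu$ \emph{conserved} if $N_a^*\nu=N_b^*\nu$. Then each local branch of the map preserves $\nu$.

\begin{theorem}\label{T3}
If $b\ne\bar a$, and also in case (C), the only conserved Radon measure on $\C$ is zero.
\end{theorem}

Time reversal changes the sign of $\kappa$. Off the threshold $\kappa=0$, therefore, the chaos game has a stationary law in one direction of time and collapses in the other. In cases (B) and (C) Theorem~\ref{T2} applies in both directions. The supports of the two measures, the attractor and the repeller, are both unbounded, so their closures meet at the poles. In this precise sense the dynamics on the threshold is mixed.

For $p=z^3+c$ and real parameters the threshold consists of the two curves
\[
h=3\,\frac{(1-\alpha)^2\mp\alpha^2}{(1-\alpha)^3\pm\alpha^3}.
\]
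They are tangent at $(h,\alpha)=(3,0)$, and the first passes through $(0,1/2)$. These points are the tip of the tongues and the center of symmetry in the charts of~\cite{ESI}, which were computed for periodic rather than random choices of roots. For $\alpha=1/2$ and complex $h$ we have $\kappa=\frac13\log|(6-h)/(6+h)|$. So the half-plane $\re h>0$ belongs to case (A), the half-plane $\re h<0$ to Theorem~\ref{T1}, and the imaginary axis to case (C).

\section{Analytical study}

Below $C$ and $c$ denote positive constants which may change from line to line. From~\eqref{slopes} we have, for large $y$,
\begin{equation}\label{drift}
P\log|y|=\log|y|+\kappa+O(|y|^{-1}),\qquad P|y|^q=\big(\theta(q)+O(|y|^{-1})\big)|y|^q .
\end{equation}
The function $\theta$ is convex, with $\theta(0)=1$, $\theta'(0)=\kappa$ and $\theta''(0)=\sigma^2$.

\subsection{Repellers}

We begin with the case in which the whole finite plane repels trajectories. First we show that there is almost no room for a trapping region.

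\begin{lemma}\label{L1}
If $\max_j|\lambda_j|>1$, then every bounded invariant set is finite.
\end{lemma}

\begin{proof}
The function $P(y^k)$ is entire and equals $\theta_ky^k+O(|y|^{k-1})$, where $\theta_k=(\lambda_0^k+(d-1)\lambda_1^k)/d$. So $P$ acts on polynomials by a triangular matrix with diagonal entries $\theta_k$. Since $d\ge3$, we have $|\theta_k|\to\infty$. Take the least $k$ with $|\theta_k|>1$. There is a polynomial $F$ of degree $k$ with $PF=\theta_kF$. On a bounded invariant set $K$ we get $|\theta_k|^n|F|=|P^nF|\le\sup_K|F|$ for all $n$. Hence $F$ vanishes on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\delta>0$ with $\theta(-\delta)<1$. By~\eqref{drift}, $P|y|^{-\delta}\le\theta_*|y|^{-\delta}$ outside some disc, with $\theta_*<1$. The supermartingale inequality gives an $R$ such that, from any point outside $D_R$, the chain tends to infinity with probability at least $1/2$. By L\'evy's zero--one law, almost every trajectory either tends to infinity or eventually stays in $D_R$.

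Let $V=\log^+|y|$. The increments of $V(y_n)$ are bounded, and $PV-V\to\kappa$ at infinity. By the strong law for martingales, $V(y_n)/n$ tends to $\kappa$ on the event of escape. It tends to $0$ otherwise.

The function $P^nV$ is subharmonic on $\C$. Near infinity it is harmonic and equals $\log|y|+n\kappa+o(1)$. Therefore
\[
P^nV(y)=n\kappa+\int\log|y-\zeta|\,d\nu_n(\zeta)
\]
for a probability measure $\nu_n$. Suppose that the set of points with escape probability less than $1$ is not polar. By Frostman's theorem~\cite{Ransford} it carries a compactly supported probability measure $\omega$ with $\int\log|y-\zeta|\,d\omega(y)\ge-C$ for all $\zeta$. If $y_0$ has law $\omega$, then $\E V(y_n)\ge n\kappa-C$. Dividing by $n$ and using bounded convergence, we find that escape has probability $1$. This is a contradiction.

Finally, the points all of whose trajectories stay in $\overline D_R$ form a bounded invariant set, which is finite by Lemma~\ref{L1}. If it is empty, then by compactness there is an $n_0$ such that from every point of $\overline D_R$ some trajectory leaves this disc within $n_0$ steps. The chain then cannot stay in $D_R$ forever.
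\end{proof}

\subsection{Motion near the poles}

For $\kappa\le0$ we control the excursions towards infinity by Lyapunov functions, in the manner of Lamperti~\cite{Lamperti}. We need functions $V$, $W_q$ and measures $\rho_q$ near infinity. Area is denoted by $\ell$.

In cases (A) and (B) put $V=\log^+|y|$, $W_q=|y|^q$ and $\rho_q=|y|^{q-2}d\ell(y)$. The action of $P$ on $V$ and $W_q$ is given by~\eqref{drift}. The backward branches have slopes $1/\lambda_j$, so
\begin{equation}\label{dens}
P^*\rho_q=\big(\theta(-q)+O(|y|^{-1})\big)\rho_q .
\end{equation}
In case (A), $\theta(q)<1$ for small $q>0$. In case (B), $\theta(q)>1$ for all $q\ne0$.

In case (C) we use a coordinate $Y$ in which the branches take the form
\begin{equation}\label{euclid}
Y\mapsto\eta_j\big(Y+c_j+e_jY^{-1}+O(Y^{-2})\big),\qquad|\eta_j|=1,\quad\sum_jc_j=0,
\end{equation}
where not all $c_j$ vanish and not all $\eta_j^2$ equal $1$.

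In case (C1) the $g_j$ are Laurent series, and we take $Y=y-y_*$, $\eta_j=\lambda_j$. The shift adds $(1-1/\lambda_j)y_*$ to $c_j$. No $\lambda_j$ equals $1$, so $\sum(1-1/\lambda_j)\ne0$ and a suitable $y_*$ gives $\sum c_j=0$. Distinct poles give distinct $c_j$. The equality $\lambda_0=\lambda_1=-1$ is impossible, since it would give both $a+b=0$ and $a+b=2m$.

In case (C2) we take $Y=y^{3/2}$, defined up to sign. Here $\zeta_0=\frac{3y}{3-b}(1+O(Y^{-2}))$ and $\zeta_{1,2}=\pm\,\mathrm{const}\cdot y^{-1/2}(1+O(Y^{-1}))$, the brackets being power series in $1/Y$. So $c_0=0$, $c_1=-c_2\ne0$ and $\eta_j^2=\lambda_j^3$. The equality $\lambda_0^3=\lambda_1^3=1$ means that $a^3$ and $(3-a)^3$ are real. Then the triangle with vertices $0,3,a$ is equilateral, which we have excluded.

Now use the expansion
\[
|1+u|^q=1+q\re u+\tfrac14q^2|u|^2+\tfrac14q(q-2)\re u^2+O(|u|^3).
\]
With $\beta=\frac1{4d}\sum|c_j|^2>0$ and some constant $b_q$ it gives
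\[
P|Y|^q=|Y|^q\big(1+\beta q^2|Y|^{-2}+\re(b_qY^{-2})+O(|Y|^{-3})\big).
\]
Up to $O(|Y|^{q-3})$, the operator $P$ acts on $|Y|^q\re(BY^{-2})$ by multiplying $B$ by $\frac1d\sum\eta_j^{-2}\ne1$. So the angular term can be removed, and the same applies to $\log|Y|$. For suitable constants $B_q$ and $B$, the single-valued functions
\[
W_q=|Y|^q\big(1+\re(B_qY^{-2})\big),\qquad V=\log|Y|+\re(BY^{-2})
\]
satisfy
\begin{equation}\label{unit}
PW_q-W_q=\beta q^2|Y|^{q-2}+O(|Y|^{q-3}),\qquad PV-V=O(|Y|^{-3}).
\end{equation}
We extend them continuously to $\C$.

The backward branches also have the form~\eqref{euclid}, possibly with another $y_*$. Their Jacobians are $1-2\re(e_jY^{-2})+O(|Y|^{-3})$, which changes only the angular term. Hence there are measures $\rho_q=|Y|^q(1+\re(B_q'Y^{-2}))\,d\ell(Y)$ and a constant $\beta'>0$ with
\begin{equation}\label{unitdens}
P^*\rho_q-\rho_q=\big(\beta'q^2|Y|^{q-2}+O(|Y|^{q-3})\big)\,d\ell(Y).
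\end{equation}

For $1/2\le r<1$ put
\[
L(r)=(1-r)^{-1},\qquad(1-r)^{-1/2},\qquad\log\frac1{1-r}
\]
in cases (A), (B), (C) respectively. Thus $A_N=L(1-1/N)$.

\begin{lemma}\label{L2}
In cases (A)--(C), let $R$ be large and let $\tau$ be the first time at which $|y_n|\le R$.
\begin{itemize}
\item[(i)] From every initial point, $\tau<\infty$ almost surely.
\item[(ii)] There is an initial law $\omega$, with bounded density and compact support in $\Omega=\{|y|>R\}$, for which $y_\tau$ has a bounded density and $1-\E r^\tau\ge c/L(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (A) put $V_-=V$ and $\rho=\rho_{-q}$, where $\theta(q)<1$. In cases (B) and (C) put $V_\pm=V\pm W_{-1/2}$ and $\rho=\rho_0-\rho_{-1/2}$. By~\eqref{drift}, \eqref{dens}, \eqref{unit} and~\eqref{unitdens}, near infinity
\[
PV_-<V_-,\qquad PV_+>V_+,\qquad 0<P^*\rho<\rho ,
\]
the last inequalities holding for the continuous densities.

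(i) The process $V_-(y_{n\wedge\tau})$ is a supermartingale bounded below. So it converges, and $\sum_{n<\tau}(V_--PV_-)(y_n)$ is finite. If $\tau=\infty$, the first property keeps $y_n$ in a compact set, and this contradicts the second.

(ii) The point $y_\tau$ lies in an annulus $R/C\le|y|\le R$. Let $\omega$ be uniform on a closed disc in $\Omega$. In cases (B) and (C) we choose the disc so that $V_+\ge M+1$ on it, where $M$ is the maximum of $V_+$ on the annulus.

Let $\omega_0=\omega$ and $\omega_{n+1}=1_\Omega P^*\omega_n$. Since $\omega\le C(\rho-P^*\rho)$ on $\Omega$, induction gives $\sum_{n\le N}\omega_n\le C1_\Omega\rho$ for all $N$. The law of $y_\tau$ is the restriction of $P^*\sum_n\omega_n$ to the annulus, so it has a bounded density.

In case (A) the last estimate holds because $\tau\ge1$.

In case (B), $V_+(y_{n\wedge\tau})$ is a submartingale with bounded increments. So $Pe^{-sV_+}\le(1+Cs^2)e^{-sV_+}$ on $\Omega$ for $0<s\le1$. For $s=c\sqrt{1-r}$ the process $r^ne^{-sV_+(y_n)}$, stopped at $\tau$, is a supermartingale. This gives $\E r^\tau\le e^{-s}$.

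In case (C), optional stopping for $V_+$ shows that $|Y|$ reaches a large level $T$ before time $\tau$ with probability at least $c/\log T$. The increments of $|Y|$ are bounded, so on this event $\tau\ge cT$. For $r$ near $1$ take $T=1/(1-r)$.
\end{proof}

\subsection{Absence of a conserved measure}

We compare upper and lower bounds for the growth of a conserved measure. The use of commutators of parabolic germs is familiar from the theory of non-solvable groups of germs~\cite{Nakai}.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\nu\neq0$ be conserved.

\emph{Step 1: the support is unbounded.} Otherwise normalize $\nu$ to mass $1$ and let $U(y)=\int\log|y-\zeta|\,d\nu(\zeta)$. The function $U\circ N_a-U\circ N_b$ is harmonic off the poles and bounded near them, so it is constant. Near infinity $U=\log|\Phi|$, where $\Phi(y)=y+O(1)$ is univalent. Thus $\Phi\circ g_j/\Phi$ has constant modulus, and $\Phi\circ g_j=\lambda_j\Phi$. Since $\lambda_1=\lambda_2$, we get $g_1=g_2$, which is false.

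\emph{Step 2: a lower bound.} Suppose a Radon measure near $x=\infty$ has unbounded support and is preserved by a germ $x+vx^{-l}+\dots$ with $v\ne0$, $l\ge0$. Then
\begin{equation}\label{lower}
\text{the mass of }\{R_0<|x|<R\}\text{ is at least }cR^{l+1}\text{ for large }R .
\end{equation}
Indeed, by the Leau--Fatou flower theorem~\cite[\S10]{Milnor}, a distant point of the support lies in an attracting petal of the germ or of its inverse. A small disc around that point has pairwise disjoint iterates of equal positive mass. The $n$-th of them lies in $|x|\le Cn^{1/(l+1)}$.

\emph{Step 3: the case $b\ne\bar a$.} Put $y=x^M$, with $M$ divisible by the orders of all poles. The branches $g_j$ lift to univalent germs at $x=\infty$ which preserve the lift of $\nu$. One of them has a multiplier of modulus different from $1$. So $\{R_0<|x|<R\}$ is covered by $O(\log R)$ images of one compact annulus, and has mass $O(\log R)$. The lifts of $g_1$ and $g_2$ are distinct and can be chosen with equal multipliers. Their quotient is a nontrivial germ tangent to the identity, and~\eqref{lower} gives a contradiction.

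\emph{Step 4: an upper bound for case (C).} Suppose a Radon measure is preserved by two germs $x+u+O(1/x)$ and $x+\tilde u+O(1/x)$, where $u,\tilde u$ are linearly independent over $\mathbb R$. At any point with $|x|>R_1$, one of these germs or their inverses decreases $|x|$ by a fixed amount. Repeating this, we bring $x$ into a fixed annulus. The derivatives are $1+O(|x|^{-2})$, and the sum of $|x|^{-2}$ along the path is $O(1/R_1)$. So for large $R_1$ the unit disc around $x$ is mapped univalently, with derivative at most $2$, into a fixed compact annulus. Unit discs thus have bounded mass, and $\{R_0<|x|<R\}$ has mass $O(R^2)$.

By~\eqref{lower}, it now suffices to find two such germs, and also a germ with $l\ge2$. For the latter we use the following computation. If $k\ge1$ and
\[
T=x+u+vx^{-k}+\dots,\qquad\tilde T=x+\tilde u+\tilde vx^{-k}+\dots,
\]
then $T\circ\tilde T-\tilde T\circ T=k(u\tilde v-\tilde uv)x^{-k-1}+O(x^{-k-2})$. So the commutator has $l=k+1\geq2$ whenever $u\tilde v\ne\tilde uv$.

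\emph{Step 5: case (C1).} Take $x=y$. Near a pole $\gamma_j$ with residue $\varrho_j$ we have $\zeta_j=\gamma_j+b\varrho_j/y+O(y^{-2})$. Number the poles so that $\varrho_1\neq\varrho_2$. Then $T=g_2^{-1}\circ g_1=x+u+v/x+\dots$, where
\[
u=(\lambda_1^{-1}-1)(\gamma_1-\gamma_2)\ne0,\qquad v=(\lambda_1^{-1}-1)\,b\,(\varrho_1-\varrho_2)\ne0 .
\]
Some $\lambda_j$ is not real. Conjugating $T$ by this branch $g_j$ gives a germ $\tilde T$ with $\tilde u=\lambda_ju$ and $\tilde v=\lambda_j^2v$. Both requirements of Step~4 are met.

\emph{Step 6: case (C2).} After rescaling, $p=z^3-1$. The maps $N_t$ commute with the rotation by $2\pi/3$, so by averaging we may assume that $\nu$ is symmetric. Then $N_a^*\nu=N_b^*\nu$ is the lift of a measure in the variable $x=z^{-3}$, with unbounded support. We have
\[
N_t(z)^3=J_t(x):=(t/3)^3(x+K_t)^3/x,\qquad K_t=3/t-1 .
\]
Away from the critical points, the measure is preserved by all local solutions $x\mapsto x'$ of $J_s(x')=J_t(x)$ with $s,t\in\{a,b\}$.

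The three points of a fiber of $J_t$ have sum $-3K_t$ and product $-K_t^3$. Hence for large $x$ the other two points in its fiber are
\[
\iota_t(x)=-x-3K_t-K_t^3x^{-2}+O(x^{-3}),\qquad j_t(x)=\frac{K_t^3}{x^2+3K_tx+O(1/x)} .
\]
Put $w=K_a/K_b=\lambda_0/\lambda_1$. Then $|w|=1$ and $w\ne1$. The germ $T=\iota_a\circ\iota_b$ equals $x+u+vx^{-2}+\dots$, where
\[
u=3(K_b-K_a)\ne0,\qquad v/u=K_b^2(w^2+w+1)/3 .
\]
Solving $j_a(S(x))=j_b(x)$, we obtain one more measure-preserving germ,
\[
S(x)=\eta x+\mathrm{const}+\frac{e}{x}+O(x^{-2}),\qquad\eta^2=w^3,\quad\eta e=\tfrac98K_b^2w^2(1-w).
\]
The conjugate $\tilde T=S\circ T\circ S^{-1}$ equals $x+\tilde u+\tilde vx^{-2}+\dots$, with $\tilde u=\eta u$ and $\tilde v=\eta^2(\eta v-eu)$. Therefore
\[
\frac{\tilde v}{\tilde u}-\frac vu=(w^3-1)\frac vu-\eta e=K_b^2w^2(w-1)\left(\frac{(1+2\re w)^2}3+\frac98\right)\ne0 .
\]
This gives a germ with $l=3$.

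If $w^3\ne1$, then $\eta$ is not real, so $u$ and $\tilde u$ are independent. If $w^3=1$, then $\lambda_1^3\ne1$, because $\lambda_0^3=\lambda_1^3=1$ is excluded. In that case we conjugate $T$ by a solution of $J_b(x')=J_a(x)$ fixing infinity. Its multiplier $\pm\lambda_1^{3/2}$ is not real, and we again get two independent translations.
\end{proof}

\subsection{Attractors and mixed dynamics}

From now on one of (A), (B), (C) holds. Let $\mathcal H$ be the space of real continuous functions on the Riemann sphere which belong to $W^{1,2}$. Put $\langle F,G\rangle=\int\nabla F\cdot\nabla G\,d\ell$ and $\|F\|^2=\langle F,F\rangle$. Conformal invariance gives
\[
\|F\circ N_t\|^2=d\,\|F\|^2,\qquad\langle PF,G\rangle=d^{-1}\langle F\circ N_a,G\circ N_b\rangle .
\]
As in~\cite{DKW}, $P$ maps $\mathcal H$ to itself and $\|PF\|\le\|F\|$. Moreover,
\[
\mathcal E(F):=\|F\|^2-\langle PF,F\rangle=\frac1{2d}\|F\circ N_a-F\circ N_b\|^2 .
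\]
The next lemma localizes the compactness argument that yields the spectral gap in~\cite{DKW}.

\begin{lemma}\label{L3}
For every $R$ there is a $C_R$ such that $\int_{D_R}|\nabla F|^2d\ell\le C_R\,\mathcal E(F)$ for all $F\in\mathcal H$.
\end{lemma}

\begin{proof}
We may take $R$ large. Suppose that the measures $\nu_n=|\nabla F_n|^2d\ell$ satisfy $\nu_n(D_R)=1$, while $\mathcal E(F_n)\to0$. We have $N_t^*\nu_n=|\nabla(F_n\circ N_t)|^2d\ell$. So for continuous $0\le\chi\le1$ with compact support away from the poles,
\begin{equation}\label{almost}
\big|(N_a^*\nu_n)(\chi)^{1/2}-(N_b^*\nu_n)(\chi)^{1/2}\big|\le\big(2d\,\mathcal E(F_n)\big)^{1/2}\to0 .
\end{equation}
Consequently, if the masses $\nu_n$ are bounded on a neighborhood of $N_a(z)$, they are bounded on a neighborhood of $N_b(z)$. By Lemma~\ref{L2}(i), every point has a trajectory entering $D_R$. Hence the $\nu_n$ are bounded on every compact set. A subsequence converges vaguely to a Radon measure $\nu$ with $\nu(\overline D_R)\ge1$. By~\eqref{almost} it is conserved, contrary to Theorem~\ref{T3}.
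\end{proof}

Let $G_r=\sum_{n\ge0}r^nP^n$, and let $\pi_r(F)$ be the mean of $G_rF$ over the unit disc. Thus $\pi_r$ is a positive measure of mass $1/(1-r)$. Writing $\overline F$ for the mean of $F$ over the unit disc, we have
\begin{equation}\label{ident}
\pi_r(F-rPF)=\overline F
\end{equation}
for continuous $F$ of at most logarithmic growth.

\begin{lemma}\label{L4}
For all $R,R'$ there is a $C$ such that, for $1/2\le r<1$ and all $\psi\in\mathcal H$ supported in $D_R$,
\[
\|G_r\psi-\pi_r(\psi)\|_{W^{1,2}(D_{R'})}\le C\|\psi\|,\qquad|\pi_r(\psi)|\le CL(r)\|\psi\| .
\]
\end{lemma}

\begin{proof}
We may take $R$ large. The function $F=G_r\psi$ lies in $\mathcal H$ and solves $F-rPF=\psi$. By Lemma~\ref{L3},
\[
r\,\mathcal E(F)\le\langle F-rPF,F\rangle=\langle\psi,F\rangle\le\|\psi\|\big(C_R\,\mathcal E(F)\big)^{1/2}.
\]
So $\mathcal E(F)\le C\|\psi\|^2$. The first bound follows from Lemma~\ref{L3} for $R'$ and the Poincar\'e inequality.

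Outside $D_R$ we have $F=rPF$. So for the initial law of Lemma~\ref{L2}(ii), $\E F(y_0)=\E[r^\tau F(y_\tau)]$. Both $y_0$ and $y_\tau$ have bounded densities with compact support. By the first bound we may replace $F$ by the constant $\pi_r(\psi)$ on both sides, with an error $O(\|\psi\|)$. This gives $|\pi_r(\psi)|(1-\E r^\tau)\le C\|\psi\|$, and the second bound follows.
\end{proof}

We shall use three standard facts.
\begin{itemize}
\item[(F1)] If $F_j$ are continuous and $\sum_j\|F_j\|_{W^{1,2}(D_R)}<\infty$, then $F_j\to0$ on $D_R$ outside a polar set. A compact polar subset of $D_R$ admits smooth functions $\psi\ge0$, supported in $D_R$ and at least $1$ on the set, with arbitrarily small $\|\psi\|$ \cite[Ch.~2]{FOT}.
\item[(F2)] Hopf's maximal lemma: if $P$ is a positive contraction of $L^1(\nu)$ and $F\in L^1(\nu)$, then the integral of $F$ over $\{\sup_N\sum_{n<N}P^nF>0\}$ is nonnegative \cite{Krengel}.
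\item[(F3)] Karamata's theorem: if a positive measure on $[0,\infty)$ has Laplace transform asymptotic to $s^{-\gamma}l(1/s)$ as $s\to0$, with $\gamma\ge0$ and $l$ slowly varying, then the mass of $[0,t]$ is asymptotic to $t^\gamma l(t)/\Gamma(1+\gamma)$ \cite[XIII.5]{Feller}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\mu_r=\pi_r/L(r)$. By Lemma~\ref{L4} these measures are bounded on compact sets. Let $\mu$ be a vague limit along some sequence $r\to1$. It is stationary by~\eqref{ident}. It satisfies $|\mu(\psi)|\le C_R\|\psi\|$ for smooth $\psi$ supported in $D_R$, so by (F1) it charges no polar set.

\emph{Step 1: normalization.} We show that every such limit satisfies the same normalizing condition. In particular it is not zero.

In case (A) the $\mu_r$ are probability measures. If $q>0$ and $\theta(q)<1$, then $P|y|^q\le\theta_*|y|^q+C$ with $\theta_*<1$. So $\mu_r(|y|^q)$ is bounded. Hence $\mu(\C)=1$ and $\mu(|y|^q)<\infty$.

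In the other two cases fix $0<\delta<1$. Put $u_\delta=(1+|y|)^{-\delta}$ in case (B) and $u_\delta=(1+|Y|)^{-2-\delta}$ in case (C). Let $W$ be a bounded continuous function equal to $W_{-\delta}$ near infinity. By~\eqref{drift} and~\eqref{unit}, $PW-W\ge c\,u_\delta-C1_{D_R}$ for some $R$. By~\eqref{ident}, $\pi_r(PW-W)$ is bounded. Therefore
\begin{equation}\label{tight}
\mu_r(u_\delta)\le C_\delta .
\end{equation}
The continuous function $Q=PV-V$ is $o(u_\delta)$ at infinity, so $\mu_r(Q)\to\mu(Q)$ along our sequence.

In case (B) define $s>0$ by $r\theta(-s)=1$, so that $s\sim\sqrt{2(1-r)}/\sigma$. Put
\[
F_s=e^{-sV},\qquad Q_s=(F_s-rPF_s)/s .
\]
As $r\to1$, $Q_s\to Q$ locally uniformly. By~\eqref{slopes} and the choice of $s$, we have $|Q_s|\le C/(1+|y|)$ uniformly. By~\eqref{ident}, $\pi_r(Q_s)=1/s$. With~\eqref{tight} this gives
\[
\mu(Q)=\lim\sqrt{1-r}/s=\sigma/\sqrt2 .
\]

In case (C), identity~\eqref{ident} gives $r\pi_r(Q)=\hat\pi_r(V)-\overline V$, where $\hat\pi_r=(1-r)\pi_r$ is a probability measure. From $PW_2\le W_2+C$ we get $\hat\pi_r(|Y|^2)\le C/(1-r)$. Jensen's inequality then gives $\hat\pi_r(V)\le\frac12L(r)+C$. In the other direction, take $T=(1-r)^{-1/(2+2\delta)}$. By~\eqref{tight},
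\[
\hat\pi_r\{|Y|\le T\}\le C_\delta\,T^{2+\delta}(1-r)L(r)\to0 .
\]
Since $V$ is bounded below, $\liminf\hat\pi_r(V)/L(r)\ge1/(2+2\delta)$. As $\delta$ is arbitrary, $\mu(Q)=1/2$.

\emph{Step 2: uniqueness.} Let $\nu$ be any stationary Radon measure which charges no polar set. Let $\psi$ be smooth and compactly supported, with $\mu(\psi)>0$. Pass to a subsequence $r_j$ with $\sum1/L(r_j)<\infty$. By Lemma~\ref{L4} and (F1), $G_{r_j}\psi/L(r_j)\to\mu(\psi)$ outside a polar set, hence $\nu$-almost everywhere. Where $G_r\psi>0$, some partial sum $\sum_{n<N}P^n\psi$ is positive. So (F2) gives $\nu(\psi)\ge0$.

Thus $\mu(\psi)>0$ implies $\nu(\psi)\ge0$. It follows that the kernel of the functional $\mu$ lies in that of $\nu$, and $\nu$ is a multiple of $\mu$. Together with Step~1 this shows that all limit points coincide. So $\mu_r\to\mu$ as $r\to1$.

\emph{Step 3: the limit law.} We follow the moment method of Darling and Kac~\cite{DK}, with Lemma~\ref{L4} in place of their uniformity hypothesis. Let $\varphi\ge0$ be smooth with compact support. Put $\Phi_{r,0}=1$ and $\Phi_{r,k}=G_r(\varphi\,\Phi_{r,k-1})$, so that
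\[
\Phi_{r,k}(y_0)=\E\sum_{0\le n_1\le\dots\le n_k}r^{n_k}\varphi(y_{n_1})\cdots\varphi(y_{n_k}).
\]
We claim that in each space $W^{1,2}(D_R)$
\begin{equation}\label{kac}
L(r)^{-k}\Phi_{r,k}=\mu_r(\varphi)^k+O\big(1/L(r)\big).
\end{equation}
This is trivial for $k=0$. If it holds for $k-1$, then
\[
L(r)^{1-k}\varphi\,\Phi_{r,k-1}=\mu_r(\varphi)^{k-1}\varphi+\psi_r ,
\]
where $\psi_r\in\mathcal H$ has support in that of $\varphi$ and $\|\psi_r\|=O(1/L(r))$. Applying $G_r/L(r)$ and both bounds of Lemma~\ref{L4}, we obtain~\eqref{kac} for $k$.

Choose $r_j$ with $L(r_j)=j^2$. By (F1), $L(r_j)^{-k}\Phi_{r_j,k}\to\mu(\varphi)^k$ outside a polar set. Since $\Phi_{r,k}$ increases with $r$ and $L(r_{j+1})/L(r_j)\to1$, the same limit holds as $r\to1$.

Fix $y_0$ outside this set. Let $\gamma=1,\frac12,0$ in cases (A), (B), (C). By (F3),
\[
A_N^{-k}\,\E\sum_{n_1\le\dots\le n_k<N}\varphi(y_{n_1})\cdots\varphi(y_{n_k})\to\frac{\mu(\varphi)^k}{\Gamma(1+k\gamma)} .
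\]
(If $\mu(\varphi)=0$, this follows directly by taking $r=1-1/N$.) Put $S_N=\sum_{n<N}\varphi(y_n)$. The ordered sum, multiplied by $k!$, differs from $S_N^k$ by $O((1+S_N)^{k-1})$. By induction on $k$,
\[
\E(S_N/A_N)^k\to\frac{k!}{\Gamma(1+k\gamma)}\,\mu(\varphi)^k .
\]
The numbers $k!/\Gamma(1+k\gamma)$ are the moments of $1$, of $\sqrt2$ times the modulus of a standard normal variable, and of a standard exponential variable, respectively. These laws are determined by their moments. This proves~\eqref{limit} for our $\varphi$, provided that in case (B) we replace $\mu$ by $\sqrt2\mu$.

One polar set serves for a countable dense family of such $\varphi$, closed under linear combinations with positive rational coefficients. Laplace transforms then give joint convergence, with the same $\xi$, for any finite subfamily. Taking differences and approximating, we obtain~\eqref{limit} for all continuous $\varphi$ with compact support.

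\emph{Step 4: the mass and the moments.} In case (B), $F_s$ is $\mu$-integrable by~\eqref{tight}, and stationarity gives $s\mu(Q_s)=(1-r)\mu(F_s)$. With the normalization of Step~1, therefore,
\[
\mu(e^{-sV})\sim\frac{2\mu(Q)}{\sigma^2s}=\frac{\sqrt2}{\sigma s}\qquad(s\to0).
\]
By (F3), the measure $\sqrt2\mu$ gives $D_R$ a mass asymptotic to $(2/\sigma)\log R$.

In case (C), suppose that $\mu$ is finite, and start the chain from $\mu/\mu(\C)$. This law charges no polar set, so $S_N/N\to0$ in probability by~\eqref{limit}. But $S_N/N$ is bounded and has the constant mean $\mu(\varphi)/\mu(\C)$, which is positive for some $\varphi$. This is a contradiction.

In case (A), let $q>0$ and $\theta(q)>1$. Then $\max|\lambda_j|>1$. The support of $\mu$ is invariant and infinite, so it is unbounded by Lemma~\ref{L1}. For large $M$ the function $F=\max(|y|^q-M,0)$ satisfies $PF\ge\theta_*F$ with $\theta_*>1$, by~\eqref{drift}. Since $\mu(F)>0$ and $\mu(PF)=\mu(F)$, we must have $\mu(F)=\infty$.
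\end{proof}

\section{Conclusion}

The statistical behavior of the implicit Newton--Euler map is decided by comparing $|a^{d-1}(m-a)|$ with $|b^{d-1}(m-b)|$. The polynomial enters this criterion only through its degree and the number of its distinct roots. At equality the chaos game is intermittent: trajectories keep returning from the poles, but ever more rarely. Generalized unitarity slows the growth of the occupation time from $\sqrt N$ to $\log N$, with the exponential law known for planar Brownian motion~\cite{KR}. It thus gives recurrence in both directions of time, as in a Hamiltonian system, but without a conserved area.

For the cubic map of~\cite{ESI} the classification covers all complex parameters for which the map has three images and three preimages, except $h=0$ and the two points $a=\bar b=3e^{\pm i\pi/3}$. At these points the walk~\eqref{euclid} is one-dimensional to leading order, and we do not know whether it is recurrent. The unitary parameters for the other polynomials that violate (C1), and the fractal dimension of the stationary measures, also remain to be studied.

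\end{document}
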